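\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\newenvironment{proof}[1][Proof]{\par\medskip\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\par\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\eps}{\varepsilon}

\title{Flow Sparsifiers With Steiner Nodes \\ And Cubes With The Maximum Metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that contraction-based flow sparsifiers of networks with $k$ terminals have worst-case quality $\Omega(\sqrt{\log k})$, whatever function of $k$ bounds their size. The same bound holds for the integrality gap of $0$-extension with Steiner nodes. This rules out constant quality, a possibility left open by Chen and Tan. For terminals in $\R^n_\infty$ we find the worst integrality gap exactly: it is the mean absolute value of a sum of $n$ random signs.
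\end{abstract}

\section{Introduction}

Vertex sparsifiers go back to Moitra~\cite{moi} and Leighton--Moitra~\cite{lm}, who asked how well a large network, as seen from $k$ of its vertices, can be imitated by a network on these vertices alone. For multicommodity flows, an average of contractions of the network achieves a factor $O(\log k/\log\log k)$ (\cite{lm}, \cite{eng}). This factor comes from the integrality gap of Karzanov's $0$-extension problem (\cite{kar}, \cite{ckr}, \cite{fhrt}), and it cannot be replaced by a constant (\cite{lm}, \cite{mm}, \cite{st}).

A central question has been whether additional vertices, called Steiner nodes, can remove this loss. Chuzhoy~\cite{chu} obtained a constant factor with a number of Steiner nodes that depends on the capacities at the terminals. Andoni, Gupta and Krauthgamer~\cite{agk} proposed a way to reach the factor $1+\eps$ by a contraction whose size depends only on $k$ and $\eps$. Using tight spans, Chen and Tan~\cite{ct1} showed that this is possible for five terminals, and impossible for six when $\eps$ is very small (see~\cite{km} for $\eps=0$). They left open whether contractions of size $f(k)$ can reach \emph{some} constant factor for \emph{some} function $f$, and they asked how the corresponding integrality gap behaves (\cite{ct2}, Section~1). The known lower bounds that grow with $k$ apply only when $f(k)=k^{1+o(1)}$ (\cite{ct2}, \cite{cty}; see Thm~\ref{old} below). In this paper we show that no function $f$ suffices: both the factor and the gap are $\Omega(\sqrt{\log k})$ for every $f$ (Thm~\ref{main}).

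Our point of view is related to that of K{\i}l{\i}\c{c} and Ko\c{c}ak~\cite{kk}. Let $\R^n_\infty$ be $\R^n$ with the metric $d_\infty(x,y)=\|x-y\|_\infty$. They find the tight span of a subset of $\R^2_\infty$ inside the plane itself, by moving abstract extra points nonexpansively onto a concrete set. Their tools are the sectors
\[
S_i^{\pm}(p)=\{x\in\R^n|\ d_\infty(p,x)=\pm(x_i-p_i)\},
\]
on which the distance from $p$ is just a coordinate. They also show that their description breaks down in $\R^3_\infty$. Similarly, though we do not need their theorem, we use the distances from suitable terminals as coordinates on cubes (in Example~\ref{cross}, the cube lies in the sectors of these terminals). This turns any set of Steiner nodes into a finite subset of $\R^n_\infty$, and we then prove that a map of a cube with finitely many values is expensive. The loss is absent in the plane, appears in dimension three, and grows like $\sqrt n$.

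Let us fix the terminology. A \emph{network} $G$ is a finite set $V$ with nonnegative capacities $c(uv)$ on its unordered pairs, together with a set $X\subseteq V$ of \emph{terminals}. The capacities of parallel edges are added. A \emph{demand} is a nonnegative function $b$ on the unordered pairs of terminals. We say that $G$ \emph{routes} $b$ if some fractional multicommodity flow respects the capacities and sends $b(st)$ units between every two terminals $s,t$. For a pseudometric $\delta$ on $V$ we write
\[
c\cdot\delta=\sum_{\{u,v\}\subseteq V}c(uv)\,\delta(u,v),\qquad
b\cdot\delta=\sum_{\{s,t\}\subseteq X}b(st)\,\delta(s,t).
\]
The \emph{$\delta$-cost} of a set of edges is its contribution to $c\cdot\delta$. By linear programming duality (\cite{iri}, \cite{ok}),
\begin{equation}\label{dual}
G\text{ routes }b\iff c\cdot\delta\geq b\cdot\delta\ \text{ for every pseudometric }\delta\text{ on }V.
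\end{equation}

A network $H$ with the same terminals is a \emph{flow sparsifier of quality $q$} for $G$ if $H$ routes every demand that $G$ routes, and $G$ routes $b/q$ whenever $H$ routes $b$. Let $W\supseteq X$ be a finite set and $\psi:V\to W$ a map fixing $X$ pointwise. The \emph{contraction} of $G$ by $\psi$ is the network on $W$ in which two distinct vertices are joined by the total capacity between their preimages. Its \emph{size} is $|\psi(V)|$. A \emph{convex combination} of contractions into the same set $W$ is obtained by averaging their capacities.

Finally, we say that a pseudometric $\delta$ on $V$ \emph{has at most $M$ points} if the relation $\delta(u,v)=0$ has at most $M$ classes. Given a metric $D$ on $X$ and $M\geq|X|$, let $\opt$ be the minimum of $c\cdot\delta$ over all pseudometrics $\delta$ on $V$ extending $D$, and let $\opt_M$ be the minimum over those with at most $M$ points. Computing $\opt_M$ is the problem of \emph{$0$-extension with Steiner nodes} (\cite{ct2}), and $\opt$ is its linear relaxation. The \emph{integrality gap} $\mathrm{IG}_f(k)$ is the supremum of $\opt_{f(k)}/\opt$ over the instances with at most $k$ terminals. By~\cite{fhrt} it is $O(\log k/\log\log k)$ for every $f$ with $f(k)\geq k$.

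\section{Contractions With Arbitrarily Many Steiner Nodes}

Chen and Tan~\cite{ct2} proved that $\mathrm{IG}_f(k)=\Omega(\eps\log\log k)$ for $f(k)=O(k\log^{1-\eps}k)$. For sparsifiers, the strongest earlier bound we know is the following consequence of Theorem~1 of Chen, Tan and Yang~\cite{cty}:

\begin{theorem}\label{old}
There is a constant $\alpha>0$ such that, for every large $k$, some network with $k$ terminals has the following property: every convex combination of its contractions on at most $k\cdot2^{(\log k)^{\alpha}}$ vertices has quality $\Omega((\log k)^{0.3})$.
\end{theorem}

\begin{remark}
These results leave room for constant quality with $k^2$ vertices. For an arbitrary size bound $f(k)$, the known lower bound was the constant slightly larger than $1$ from~\cite{ct1}.
\end{remark}

Our main theorem raises the exponent to $1/2$ and drops the restriction on the size.

\begin{theorem}\label{main}
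For all integers $M\geq k\geq32$ there is a network $G$ with $k$ terminals such that, with $\rho=\frac1{160}\sqrt{\log_2k}$:
\begin{enumerate}
\item[i)] every convex combination of contractions of $G$, each of size at most $M$, has quality at least $\rho$;
\item[ii)] for a suitable metric on the terminals, $\opt_M\geq\rho\cdot\opt>0$.
\end{enumerate}
In particular, $\mathrm{IG}_f(k)=\Omega(\sqrt{\log k})$ for every function $f$.
\end{theorem}

Both parts will follow from a single statement about pseudometrics:

\begin{theorem}\label{core}
Let $L$ and $M$ be positive integers. There are a network with at most $2\cdot12^{L^2}$ terminals and at least $M$ vertices, a demand $b$, and a metric $d$ on the vertices, such that
\begin{enumerate}
\item[i)] $c\cdot\delta\geq b\cdot\delta$ for every pseudometric $\delta$ with at most $M$ points;
\item[ii)] $b\cdot d>0$ and $b\cdot d\geq\frac{L}{35}\;c\cdot d$.
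\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $L=\lfloor\sqrt{(\log_2k)/5}\rfloor\geq1$. Then $2\cdot12^{L^2}\leq32^{L^2}\leq k$ and $L/35\geq\rho$. Take the network of Theorem~\ref{core}, and declare further vertices to be terminals, with zero demand, until there are $k$ of them.

A pseudometric on a contraction of size at most $M$ pulls back to a pseudometric on $V$ with at most $M$ points. By Theorem~\ref{core}(i) and~\eqref{dual}, every such contraction routes $b$. Hence so does every convex combination $H$ of them. If $H$ has quality $q$, then $G$ routes $b/q$. Thus $c\cdot d\geq b\cdot d/q$, and $q\geq L/35$.

For the second part take $D=d|_X$. If $\delta$ extends $D$ and has at most $M$ points, then
\[
c\cdot\delta\geq b\cdot\delta=b\cdot d\geq\rho\;c\cdot d\geq\rho\cdot\opt.
\]
Also $\opt>0$, because $\opt_M\geq b\cdot d>0$ and the integrality gap is finite.
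\end{proof}

\begin{proof}[Proof of Theorem~\ref{core}]
The network will consist of many copies of a finely subdivided cube. We begin with the notation and the lemmas that concern one cube. The lemmas are proved in the appendix.

\begin{definition}\label{def}
\begin{itemize}
\item[i)] Let $\sigma$ be uniformly distributed in $\{-1,1\}^n$. We put
\[
\lambda_n=\E_\sigma|\sigma_1+\dots+\sigma_n|.
\]
Thus $\lambda_1=\lambda_2=1$, $\lambda_3=\lambda_4=\frac32$ and $\lambda_5=\frac{15}8$.

\item[ii)] A \emph{profile} is an even function $\phi:\R\to[0,1]$ with Lipschitz derivative, nonincreasing on $[0,\infty)$, with $\phi(0)=1$ and $\phi(1)=0$. Given a profile, we put $I=\int\phi$ and $w(x)=\phi(x_1)\cdots\phi(x_n)$.

\item[iii)] Let $Q_N=[-1,1]^n\cap\frac1N\Z^n$ and let $\eps>0$. For each $x\in Q_N$ and each $\sigma\in\{-1,1\}^n$ with $x+\sigma/N\in Q_N$, we join these two points by a \emph{diagonal edge} of capacity $2^{-n}N^{1-n}(w(x)+\eps)$. The \emph{energy} of a map $U:Q_N\to\R^n$ is the following sum over the diagonal edges:
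\[
\cE(U)=2^{-n}N^{1-n}\sum_{x,\sigma}(w(x)+\eps)\,\|U(x+\sigma/N)-U(x)\|_\infty .
\]

\item[iv)] Put $\mu_i(x)=N^{-n}|\partial_iw(x)|$. For $u:Q_N\to\R$ let
\[
P_i^{+}(u)=\sum_{x\in Q_N,\ x_i>0}\mu_i(x)u(x),\qquad
P_i^{-}(u)=\sum_{x\in Q_N,\ x_i<0}\mu_i(x)u(x).
\]
By symmetry, the number $\mu=P_i^{\pm}(1)$ depends neither on $i$ nor on the sign. The \emph{flux} of $U=(u_1,\dots,u_n)$ is
\[
\cF(U)=\frac{\lambda_n}{n}\sum_{i=1}^n\big(P_i^+(u_i)-P_i^-(u_i)\big)
=-\frac{\lambda_n}{n}\,N^{-n}\sum_{x\in Q_N}\langle\nabla w(x),U(x)\rangle .
\]
\end{itemize}
\end{definition}

Passing from Riemann sums to integrals, and integrating by parts for the last limit, we get
\begin{equation}\label{limits}
\mu\to I^{n-1},\qquad \cE(\mathrm{id})\to I^n+2^n\eps,\qquad \cF(\mathrm{id})\to\lambda_nI^n\qquad(N\to\infty).
\end{equation}
Note that $\cE(\mathrm{id})$ is the cost of the diagonal edges when each has length $1/N$.

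\begin{lemma}\label{signs}
We have $\sqrt{n/3}\leq\lambda_n\leq\sqrt n$, and for every $h\in\R^n$
\[
\frac{\lambda_n}{n}\|h\|_1\leq\E_\sigma|\langle\sigma,h\rangle|\leq\lambda_n\|h\|_\infty .
\]
\end{lemma}

By~\eqref{limits}, the flux of the identity is about $\lambda_n$ times its energy. The heart of the proof is that this factor disappears for maps with a bounded number of values, however close they are to the identity.

\begin{lemma}\label{key}
Fix $n$, a profile, $\eps>0$ and $M$. For all sufficiently large $N$ and all $\Delta\geq0$, every map $U:Q_N\to[-\Delta,\Delta]^n$ with at most $M$ values satisfies
\[
\cF(U)\leq\cE(U)+\eps\Delta .
\]
\end{lemma}

\begin{lemma}\label{code}
For every $n\geq1$ there are a prime $p\leq2\cdot12^n$ and a surjective homomorphism $\pi:\Z^n\to\Z/p\Z$ such that $\|z\|_1>2n$ for every nonzero $z$ in the kernel of $\pi$.
\end{lemma}

With these lemmas in hand, we build the network and check its two properties.

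\medskip
\noindent The Network:

Let $n=L^2$, take $p$ and $\pi$ from Lemma~\ref{code}, and put $a_i=\pi(e_i)$, where $e_1,\dots,e_n$ is the standard basis. We use the profile equal to $\cos^2(\frac{\pi}{2}t)$ on $[-1,1]$ (in this formula $\pi$ is the usual constant). It has $I=1$ and satisfies $\phi(t)+\phi(t-1)=1$ on $[0,1]$. Consequently
\begin{equation}\label{shift}
\mu_i(x-e_i)=\mu_i(x)\ \text{ if }0<x_i<1,\qquad \mu_i(x)=0\ \text{ if }x_i\in\{-1,0,1\}.
\end{equation}
Put
\[
\kappa=\frac{\lambda_n}{n(L+1)},\qquad \eps=\min\Big\{\frac{\kappa}{4p},\,2^{-n-2}\Big\}.
\]
By Lemma~\ref{signs}, $\kappa n\leq1$. Using~\eqref{limits}, choose $N\geq M$ so large that Lemma~\ref{key} applies, $\frac34\leq\mu\leq\frac76$, and $\cE(\mathrm{id})\leq\frac32$.

The vertex set is $V=(\Z/p\Z)\times Q_N$. We call $\{y\}\times Q_N$ the \emph{cube} $y$. The terminals are the centers $t_y=(y,0)$ of the cubes. There are three kinds of edges:
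\begin{enumerate}
\item[a)] the diagonal edges of Definition~\ref{def}, inside each cube;
\item[b)] for all $y$, $i$ and $x$ with $0<x_i<1$, a \emph{link} between $(y,x)$ and $(y+a_i,\,x-e_i)$, of capacity $\kappa L\mu_i(x)$;
\item[c)] for all $y$ and $x\neq0$, a \emph{spoke} between $t_y$ and $(y,x)$, of capacity $\kappa\sum_i\mu_i(x)$.
\end{enumerate}
For each $y$ and each $i$ we place a demand of $\kappa/2$ between $t_y$ and $t_{y+La_i}$. These two terminals are distinct, since $\|Le_i\|_1\leq2n$. Thus
\[
b\cdot\delta=\frac\kappa2\,\Sigma(\delta),\qquad\text{where}\quad\Sigma(\delta)=\sum_{y,i}\delta(t_y,t_{y+La_i}).
\]

\medskip
\noindent The Cheap Metric:

Define
\[
d\big((y,x),(y',x')\big)=\min_{z\in\Z^n,\ \pi(z)=y'-y}\ \max\Big\{\|z+x'-x\|_\infty,\ \frac{\|z\|_1}{L}\Big\}.
\]
This is a metric. Symmetry follows by negating $z$, the triangle inequality follows by adding minimizers, and the value $0$ forces $z=0$ and $x=x'$.

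Taking $z=0$, we see that diagonal edges have length at most $1/N$ and spokes have length at most $1$. Taking $z=e_i$, we see that links have length at most $1/L$. Per cube, the links have total capacity $\kappa Ln\mu$ and the spokes have total capacity $2\kappa n\mu$. Hence
\[
c\cdot d\leq p\,\big(\cE(\mathrm{id})+3\kappa n\mu\big)\leq5p .
\]

Next we compute $d(t_y,t_{y+La_i})$. The choice $z=Le_i$ gives the value $L$. Any other $z$ with $\pi(z)=La_i$ has $\|z-Le_i\|_1>2n$, so that $\|z\|_1>2n-L\geq L^2$. The distance is therefore exactly $L$. By Lemma~\ref{signs},
\[
b\cdot d=\frac\kappa2\,pnL=\frac{p\lambda_nL}{2(L+1)}\geq\frac{p\lambda_n}{4}\geq\frac{pL}{7}.
\]
This proves (ii).

\medskip
\noindent Pseudometrics With At Most $M$ Points:

Let $\delta$ be such a pseudometric, and put
\[
\Delta=\max_{y,i}\delta(t_y,t_{y+La_i})\leq\Sigma(\delta),\qquad h_y(v)=\min\{\delta(t_y,v),\Delta\}.
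\]
Each $h_y$ is $1$-Lipschitz with respect to $\delta$. On the cube $y$ we define $U^y=(u_1^y,\dots,u_n^y)$ by
\[
u_i^y(x)=\frac1{L+1}\sum_{j=0}^{L}h_{y-ja_i}(y,x).
\]
So the $i$-th coordinate is read off from the distances to the terminals behind the cube in direction $i$. The map $U^y$ takes values in $[0,\Delta]^n$, and
\[
\|U^y(x)-U^y(x')\|_\infty\leq\delta\big((y,x),(y,x')\big).
\]
It follows that $U^y$ has at most $M$ values, and that $\cE(U^y)$ is at most the $\delta$-cost of the diagonal edges of the cube $y$. Lemma~\ref{key} gives
\begin{equation}\label{cubes}
\sum_y\cF(U^y)\leq(\delta\text{-cost of all diagonal edges})+p\eps\Delta .
\end{equation}

Now fix $y$ and $i$, and follow the cubes $y_j=y+ja_i$ for $j=0,\dots,L$. Put
\[
\alpha_j=P_i^-\big(h_y(y_j,\cdot)\big),\qquad\beta_j=P_i^+\big(h_y(y_j,\cdot)\big).
\]
Since $h_y(t_{y_L})=\delta(t_y,t_{y_L})$, we have the telescoping identity
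\[
\mu\,\delta(t_y,t_{y_L})=\Big[\alpha_0+\mu h_y(t_{y_L})-\beta_L\Big]+\Big[\sum_{j=0}^{L-1}(\alpha_{j+1}-\beta_j)\Big]+\Big[\sum_{j=0}^{L}(\beta_j-\alpha_j)\Big].
\]
We multiply it by $\kappa$, sum over all $y$ and $i$, and estimate the three brackets in turn.

The first bracket is at most
\[
\sum_{x_i<0}\mu_i(x)\,\delta\big(t_y,(y,x)\big)+\sum_{x_i>0}\mu_i(x)\,\delta\big(t_{y_L},(y_L,x)\big).
\]
For fixed $i$, both $y$ and $y_L$ run once through all cubes. So the first brackets contribute at most the $\delta$-cost of the spokes.

For the second bracket, \eqref{shift} gives
\[
\alpha_{j+1}-\beta_j\leq\sum_{0<x_i<1}\mu_i(x)\,\delta\big((y_j,x),(y_j+a_i,x-e_i)\big).
\]
For fixed $i$, each cube occurs as $y_j$ for exactly $L$ pairs $(y,j)$ with $0\leq j<L$. So the second brackets contribute at most the $\delta$-cost of the links.

In the third bracket we collect the terms belonging to the same cube. By the definition of $u^y_i$, and since $\kappa(L+1)=\lambda_n/n$, the third brackets contribute exactly $\sum_y\cF(U^y)$.

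Together with~\eqref{cubes}, this yields $\kappa\mu\,\Sigma(\delta)\leq c\cdot\delta+p\eps\Delta$. Therefore
\[
c\cdot\delta\geq(\kappa\mu-p\eps)\,\Sigma(\delta)\geq\frac\kappa2\,\Sigma(\delta)=b\cdot\delta ,
\]
which proves (i).
\end{proof}

\begin{remark}
Several ingredients have precedents. Chen and Tan~\cite{ct1} found that a three-dimensional tight span obstructs contraction. Spokes are used by C\u{a}linescu, Karloff and Rabani~\cite{ckr}, and quotients by lattices without short vectors by Khot and Naor~\cite{kn}. Comparing long steps along the axes with short diagonal steps is the pattern of the metric cotype of Mendel and Naor~\cite{mn}. The number $\lambda_n$ is the projection constant of $l_1^n$ (Gr\"unbaum~\cite{gru}), and projection constants were applied to sparsifiers without Steiner nodes by Makarychev and Makarychev~\cite{mm}.
\end{remark}

\section{Some Examples With Few Terminals}

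A single cube already gives explicit bounds for small $k$.

\begin{example}\label{cross}
The $2n$ terminals $X=\{\pm2e_1,\dots,\pm2e_n\}\subseteq\R^n_\infty$. For every $M\geq2n$ and every positive
\[
\rho<\frac{2\lambda_n}{1+\lambda_n},
\]
there is a network with these terminals for which both conclusions of Theorem~\ref{main} hold.
\end{example}

The cube $[-1,1]^n$ lies in all the sectors $S_i^+(-2e_i)$ and $S_i^-(2e_i)$, so $d_\infty(\pm2e_i,x)=2\mp x_i$ on it. Let $\eta>0$ be small and take a profile equal to $1$ on $[-1+\eta,1-\eta]$. Let $V=X\cup Q_N$, with the diagonal edges. Join each $x\in Q_N$ with $\pm x_i>0$ to the terminal $\pm2e_i$, with capacity $\frac{\lambda_n}{n}\mu_i(x)$. These new edges have total capacity $2\lambda_n\mu$, and those of positive capacity have length at most $1+\eta$. For small $\eps$ and large $N$, place the positive demand $\frac{\lambda_n}{n}\mu-\eps$ on each pair $\{-2e_i,2e_i\}$.

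Let $\delta$ have at most $M$ points. Put $\Delta=\max_i\delta(-2e_i,2e_i)$ and $u_i=\min\{\delta(-2e_i,\cdot),\Delta\}$. Then
\[
\mu\,\delta(-2e_i,2e_i)=\big[P_i^-(u_i)+\mu u_i(2e_i)-P_i^+(u_i)\big]+\big[P_i^+(u_i)-P_i^-(u_i)\big].
\]
Multiply by $\lambda_n/n$ and sum over $i$. The first brackets contribute at most the $\delta$-cost of the new edges. By Lemma~\ref{key}, for large $N$ the second brackets contribute at most the $\delta$-cost of the diagonal edges plus $\eps\Delta$. Hence $c\cdot\delta\geq b\cdot\delta$.

On the other hand,
\[
\frac{b\cdot d_\infty}{c\cdot d_\infty}\geq\frac{4(\lambda_n\mu-n\eps)}{\cE(\mathrm{id})+2\lambda_n\mu(1+\eta)} .
\]
As $N\to\infty$ and then $\eps\to0$, the right side tends to $4\lambda_n/(I+2\lambda_n(1+\eta))$ by~\eqref{limits}. Since $I\leq2$, this exceeds $\rho$ for small $\eta$. We conclude as in the proof of Theorem~\ref{main}.

\begin{example}
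Six terminals. For $n=3$, Example~\ref{cross} shows that contractions of bounded size cannot guarantee any quality below $6/5$. By~\cite{ct1}, every quality above $1$ can be guaranteed for five terminals. So the sixth terminal causes a jump of at least one fifth. For ten terminals the bound is $30/23$.
\end{example}

\section{What about terminals in $\R^n_\infty$?}

Theorem~\ref{main} decides whether the gap is bounded, but it does not give its order of growth. For an arbitrary $f$ this lies between $\sqrt{\log k}$ and $\log k/\log\log k$. Nor does the theorem cover sparsifiers that are not built from contractions. When the terminal metric comes from $\R^n_\infty$ with $n$ fixed, however, we can give the exact answer for $0$-extension.

\begin{theorem}\label{exact}
Let $n\geq1$, and give finite subsets of $\R^n_\infty$ the induced metric.
\begin{enumerate}
\item[i)] If $X\subseteq\R^n_\infty$ has $k$ points and $M\geq k^{2^n}$, then $\opt_M\leq\lambda_n\cdot\opt$ for every network with terminal set $X$.
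\item[ii)] For every positive $\rho<\lambda_n$ there is a finite $X\subseteq\R^n_\infty$ such that, for every $M\geq|X|$, some network with terminal set $X$ has $\opt_M>\rho\cdot\opt$.
\end{enumerate}
\end{theorem}

So the worst gap is $1$ in the plane and $3/2$ in $\R^3_\infty$, and it is asymptotic to $\sqrt{2n/\pi}$.

\begin{proof}
Both parts use the injectivity of $\R^n_\infty$ (\cite{ap}). If a pseudometric $\delta$ on $V$ extends the metric of $X$, then the formula $u_i(v)=\min_{t\in X}(t_i+\delta(t,v))$ defines a nonexpansive map $U:(V,\delta)\to\R^n_\infty$ that fixes $X$ pointwise.

i) For $\sigma\in\{-1,1\}^n$, let $\alpha_1<\dots<\alpha_m$ be the values of $\langle\sigma,\cdot\rangle$ on $X$. With $\theta$ uniformly distributed in $(0,1)$, put
\[
r_\sigma(s)=\alpha_1+\sum_{j=1}^{m-1}(\alpha_{j+1}-\alpha_j)\,\mathbf 1\big[s>\alpha_j+\theta(\alpha_{j+1}-\alpha_j)\big].
\]
This function has at most $k$ values, fixes every $\alpha_j$, and satisfies $\E_\theta|r_\sigma(s)-r_\sigma(s')|\leq|s-s'|$. Define
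\[
R(x)=\E_\sigma\big[r_\sigma(\langle\sigma,x\rangle)\,\sigma\big].
\]
The map $R$ has at most $k^{2^n}$ values. It fixes $X$ pointwise, because $\E_\sigma[\langle\sigma,t\rangle\sigma]=t$. By Lemma~\ref{signs},
\[
\E_\theta\|R(x)-R(x')\|_\infty\leq\E_\sigma|\langle\sigma,x-x'\rangle|\leq\lambda_n\|x-x'\|_\infty .
\]
Now take $\delta$ attaining $\opt$, and the map $U$ above. The pseudometric $\|R(U(v))-R(U(v'))\|_\infty$ extends the metric of $X$ and has at most $M$ points. Its expected cost is at most $\lambda_n\cdot\opt$, so some $\theta$ achieves this bound.

ii) Let $X=Q_l$ for a large integer $l$, and let $V=Q_N$ for a multiple $N$ of $l$. We use the diagonal edges for a profile with $I=1$. For $x\in V$ let $\tau(x)$ be a nearest point of $X$, so that $\|x-\tau(x)\|_\infty\leq1/l$. Join each $x\notin X$ to $\tau(x)$ with capacity $\frac{\lambda_n}n\sum_i\mu_i(x)$. These new edges have total capacity at most $2\lambda_n\mu$. Hence
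\[
\opt\leq c\cdot d_\infty\leq\cE(\mathrm{id})+2\lambda_n\mu/l .
\]

Let $\delta$ attain $\opt_M$. Take the map $U$ above and truncate its coordinates to $[-1,1]$. It is still nonexpansive, it fixes $X$, and it has at most $M$ values. Since $\|U(x)-\tau(x)\|_\infty\leq\delta(x,\tau(x))$, the difference $\cF(\tau)-\cF(U)$ is at most the $\delta$-cost of the new edges. By Lemma~\ref{key}, for large $N$,
\[
\opt_M=c\cdot\delta\geq\cF(\tau)-\eps\geq\cF(\mathrm{id})-2\lambda_n\mu/l-\eps .
\]
By~\eqref{limits}, as $N\to\infty$ our bounds for $\opt$ and $\opt_M$ tend to $1+2^n\eps+2\lambda_n/l$ and $\lambda_n-2\lambda_n/l-\eps$, respectively. Choose $l$ and $\eps$, depending only on $n$ and $\rho$, so that the second number exceeds $\rho$ times the first. Then for each $M$ a sufficiently large $N$ gives the required network.
\end{proof}

\section{Appendix}

\begin{proof}(of Lemma~\ref{signs})

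The function $h\mapsto\E_\sigma|\langle\sigma,h\rangle|$ is a seminorm, invariant under permutations and sign changes of the coordinates. Its maximum on $[-1,1]^n$ is attained at a vertex, where it equals $\lambda_n$. This gives the upper bound. For the lower bound we may assume that all $h_i\geq0$. The average of the cyclic shifts of $h$ is $\frac{\|h\|_1}{n}(1,\dots,1)$, and convexity gives the claim.

The sum $S=\sigma_1+\dots+\sigma_n$ has $\E S^2=n$ and $\E S^4\leq3n^2$. So $\lambda_n\leq\sqrt n$. H\"older's inequality gives $n\leq\lambda_n^{2/3}(3n^2)^{1/3}$, that is, $\lambda_n\geq\sqrt{n/3}$.
\end{proof}

\begin{proof}(of Lemma~\ref{code})

The number of $z\in\Z^n$ with $\|z\|_1\leq2n$ is at most $\sum_{z\in\Z^n}2^{2n-\|z\|_1}=12^n$. By Bertrand's postulate there is a prime $p$ with $12^n<p\leq2\cdot12^n$. Choose the elements $\pi(e_i)$ independently and uniformly in $\Z/p\Z$. A nonzero $z$ with $\|z\|_1\leq2n$ is nonzero modulo $p$, so it lies in the kernel with probability $1/p$. Hence some choice excludes all such $z$. For this choice $\pi(e_1)\neq0$, so $\pi$ is surjective.
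\end{proof}

For Lemma~\ref{key} we need a fact about colorings of the plane. A \emph{change} in a finite sequence is a pair of consecutive terms that are different.

\begin{lemma}\label{three}
Let $f$ be a coloring of $\Z^2$ in which $(0,0)$, $(1,0)$ and $(0,1)$ have three different colors. Then there are $y\in\{-1,0,1,2\}^2$ and $v\in\{-1,0,1\}^2$ such that the sequence $f(y),f(y+v),f(y+2v),f(y+3v)$ has at least two changes.
\end{lemma}

\begin{proof}
Suppose that every such sequence has at most one change. The same then holds for its first three terms. Put $A=f(0,0)$, $B=f(1,0)$ and $C=f(0,1)$. The progression $(0,0),(1,0),(2,0)$ gives $f(2,0)=B$, and likewise $f(0,2)=C$. The progression $(2,0),(1,1),(0,2)$ gives $f(1,1)\in\{B,C\}$. Exchanging the coordinates if necessary, we may assume $f(1,1)=B$. We then obtain, one after another:
\[
\begin{array}{lcl}
(1,1),\ (0,1),\ (-1,1)&\text{gives}&f(-1,1)=C,\\
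(-1,1),\ (0,0),\ (1,-1)&\text{gives}&f(1,-1)=A,\\
(1,-1),\ (1,0),\ (1,1),\ (1,2)&\text{gives}&f(1,2)=B,\\
(1,0),\ (0,0),\ (-1,0)&\text{gives}&f(-1,0)=A.
\end{array}
\]
Now the progression $(-1,0),(0,1),(1,2)$ has the colors $A,C,B$, a contradiction.
\end{proof}

\begin{proof}(of Lemma~\ref{key})

The plan is to find a scale at which three different values of $U$ rarely meet. At that scale the jumps of $U$ add up almost linearly in an $l_1$ space, where Lemma~\ref{signs} applies. The choice of scale is an instance of coarse differentiation (\cite{efw}, \cite{lr}), and the use of Lemma~\ref{three} is in the spirit of the monotone sets of Cheeger and Kleiner~\cite{ck}.

By homogeneity we may assume $\Delta=1$. Throughout, the constants in $O(\cdot)$ depend only on $n$, $\phi$, $\eps$ and $M$.

\medskip
\noindent Separating the Values:

Since $\mu$ stays bounded as $N\to\infty$, there is $B\geq1$, independent of $N$, such that $|\cF(U')|\leq B\max_x\|U'(x)\|_\infty$ for every map $U'$. We may therefore assume $\cE(U)\leq B$.

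Put $\gamma=\eps/(2BM)$. For each $i$, list the values of $u_i$ together with $0$ in increasing order. There are at most $M$ gaps between consecutive entries. Shrink every gap shorter than $\gamma$ to length zero, keeping the lengths of the other gaps and the position of $0$. Each value moves by at most $M\gamma$, and no difference of values grows. So the flux changes by at most $\eps/2$, the energy does not increase, and the values stay in $[-1,1]^n$. It thus suffices to prove
\begin{equation}\label{goal}
\cF(U)\leq\cE(U)+\eps/2
\end{equation}
when $\cE(U)\leq B$ and distinct values of $U$ are at distance at least $\gamma$.

Extend $U$ by $0$ to all of $\frac1N\Z^n$. From now on $x$ ranges over this lattice. For $h\in\Z^n$ put
\[
J(h)=N^{1-n}\,\#\{x|\ U(x+h/N)\neq U(x)\}.
\]
Clearly $J(h+h')\leq J(h)+J(h')$. A diagonal edge on which $U$ is not constant contributes at least $2^{-n}N^{1-n}\eps\gamma$ to the energy. Only $O(N^{n-1})$ pairs $x,x+\sigma/N$ have exactly one point in $Q_N$. Hence $J(\sigma)=O(1)$ for every sign vector $\sigma$.

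Let $\Gamma$ be the subgroup of $\Z^n$ generated by the sign vectors, and let $\Gamma_j=\Gamma\cap[-j,j]^n$. Note that $2e_i\in\Gamma$. Every element of $\Gamma$ is a sum of sign vectors, so $J(h)=O(1)$ for all $h\in\Gamma_6$.

\medskip
\noindent Choosing the Scale:

Let $K(h)$ be $N^{1-n}$ times the number of $x$ for which the sequence $U(x+jh/N)$, $j=0,1,2,3$, has at least two changes. For any $x$, take the number of changes in this sequence, and subtract $1$ if its two ends differ. The result is nonnegative, and it is at least $1$ if there are two or more changes. Summing over $x$ gives $K(h)\leq3J(h)-J(3h)$. For any positive integer $m$ we get, by telescoping,
\[
\sum_{j=0}^{m-1}3^{-j}K(3^jh)\leq3J(h).
\]
Summing over $h\in\Gamma_6$, we find $r=3^j$ with $0\leq j<m$ such that
\begin{equation}\label{scale}
K(rh)=O(r/m)\qquad\text{for all }h\in\Gamma_6 .
\end{equation}
Put $s=r/N$.

Let $g,g'\in\Gamma_2$. Call $x$ \emph{bad} if $U(x)$, $U(x+sg)$ and $U(x+s(g+g'))$ are all different. For a bad $x$, apply Lemma~\ref{three} to the coloring
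\[
(y_1,y_2)\mapsto U\big(x+s(y_1g+y_2(g+g'))\big).
\]
It shows that one of $16$ fixed translates of $x$ is counted in $K(rh)$, for one of the $9$ vectors $h=v_1g+v_2(g+g')$. These vectors lie in $\Gamma_6$. By~\eqref{scale},
\begin{equation}\label{bad}
\#\{x|\ x\text{ is bad}\}=O(rN^{n-1}/m).
\end{equation}

\medskip
\noindent Linearizing:

Let $Z\subseteq[-1,1]^n$ be the finite set of values of $U$. Consider the real vector space spanned by symbols $[y,z]$, for $y,z\in Z$, subject only to the relations $[y,z]=-[z,y]$. Order $Z$ arbitrarily, and give this space the weighted $l_1$ norm
\[
\Big\|\sum_{y<z}\xi_{yz}[y,z]\Big\|=\sum_{y<z}|\xi_{yz}|\,\|z-y\|_\infty .
\]
Then $\|[y,z]\|=\|z-y\|_\infty\leq2$, and the linear map into $\R^n_\infty$ given by $T[y,z]=z-y$ has norm at most $1$. Moreover, $[y,z']=[y,z]+[z,z']$ whenever two of $y,z,z'$ coincide. Define
\[
\Phi(g)=\frac{N^{1-n}}{r}\sum_xw(x)\,[U(x),U(x+sg)].
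\]
We claim that
\begin{equation}\label{add}
\|\Phi(g+g')-\Phi(g)-\Phi(g')\|=O(1/m+s)\qquad\text{for }g,g'\in\Gamma_2 .
\end{equation}
Indeed, shifting the summation variable gives
\[
\Phi(g')=\frac{N^{1-n}}{r}\sum_xw(x+sg)\,[U(x+sg),U(x+s(g+g'))].
\]
Replacing $w(x+sg)$ by $w(x)$ changes this by $O(s)\,J(rg')/r=O(s)$, because $w$ is Lipschitz and $J(rg')\leq rJ(g')$. After this replacement the three terms belonging to $x$ cancel, unless $x$ is bad. By~\eqref{bad}, the bad points contribute $O(1/m)$. This proves~\eqref{add}.

Put $\xi_i=\frac12\Phi(2e_i)$. Since $\Phi(0)=0$, \eqref{add} gives $\Phi(-2e_i)=-2\xi_i+O(1/m+s)$. We now apply~\eqref{add} to both sides of $\sigma+\sigma=\sum_i2\sigma_ie_i$. All partial sums on the right lie in $\Gamma_2$, so
\[
\Big\|\Phi(\sigma)-\sum_i\sigma_i\xi_i\Big\|=O(1/m+s)
\]
for every sign vector $\sigma$. The norm is a weighted $l_1$ norm, so Lemma~\ref{signs} can be applied in each coordinate. This gives
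\begin{equation}\label{khin}
\frac{\lambda_n}{n}\sum_i\|\xi_i\|\leq\E_\sigma\Big\|\sum_i\sigma_i\xi_i\Big\|\leq\E_\sigma\|\Phi(\sigma)\|+O(1/m+s).
\end{equation}

\medskip
\noindent Returning to Flux and Energy:

The norm $\|\xi_i\|$ is at least the $i$-th coordinate of $T\xi_i$. Shifting the summation variable, and using that $\nabla w$ is Lipschitz, we find that this coordinate equals
\[
N^{-n}\sum_{x\in Q_N}\frac{w(x-2se_i)-w(x)}{2s}\,u_i(x)=-N^{-n}\sum_{x\in Q_N}\partial_iw(x)\,u_i(x)+O(s).
\]
So the left side of~\eqref{khin} is at least $\cF(U)-O(s)$.

To bound the right side, split the step $s\sigma$ into $r$ steps $\sigma/N$. The triangle inequality gives
\begin{align*}
\|\Phi(\sigma)\|&\leq\frac{N^{1-n}}{r}\sum_x\sum_{j=0}^{r-1}w(x-j\sigma/N)\,\|U(x+\sigma/N)-U(x)\|_\infty\\
&\leq N^{1-n}\sum_xw(x)\,\|U(x+\sigma/N)-U(x)\|_\infty+O(s)\,J(\sigma).
\end{align*}
If $w(x)\neq0$, then $x$ lies in the open cube, so both $x$ and $x+\sigma/N$ belong to $Q_N$. Averaging over $\sigma$, we obtain $\E_\sigma\|\Phi(\sigma)\|\leq\cE(U)+O(s)$.

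Since $s\leq3^m/N$, we have shown that
\[
\cF(U)\leq\cE(U)+O(1/m+3^m/N),
\]
with a constant independent of $m$, $N$ and $U$. Choosing first $m$ and then $N$ large enough, we get~\eqref{goal}.
\end{proof}

\end{document}
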